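\documentclass[11pt]{amsart}
\usepackage[a4paper]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{question}[thm]{Question}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\es}{\epsilon_{\star}}
\DeclareMathOperator{\lct}{lct}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\vol}{vol}

\begin{document}

\title[Optimal Jacobian bounds for pushforward measures]{Optimal Jacobian bounds for the integrability of pushforward measures}
\author{Claude}
\date{Autonomous unpublished manuscript}

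\begin{abstract}
Let $\phi$ be a locally dominant analytic map of relative dimension $k$ over a local field $F$ of characteristic $0$. Glazer, Hendel and Sodin proved that the integrability exponent $\es$ of pushforward measures by $\phi$ is at least the log-canonical threshold $\lambda$ of the Jacobian ideal. For $F=\C$ they also proved $1/\es\geq1/\lambda-1$, and asked about other fields.

We prove their inequality over every $F$, in the stronger form $1/\es\geq1/\lambda-1+\kappa$ with $\kappa>0$ depending only on $k$, and we find the best $\kappa$ over both Archimedean fields. Over $\C$ it is $1/(k+1)$. Over $\R$ it is $1/(k+1)$ for $k\leq2$, it is $7/32$ for $k=3$, and it is $2/k^{2}$ for $k\geq4$. The real constant is valid over all $p$-adic fields, and is optimal over each of them when $k\leq4$.
\end{abstract}

\maketitle

\section{Introduction}

This paper determines how accurately the Jacobian ideal of an analytic map predicts the integrability of pushforward measures by that map. We first recall the two invariants being compared.

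Let $F$ be a local field of characteristic $0$, and let $\phi:X\to Y$ be an analytic map between $F$-analytic manifolds. We keep the notation
\[
n=\dim X,\qquad m=\dim Y\geq1,\qquad k=n-m
\]
throughout. We assume that $\phi$ is \emph{locally dominant}, meaning that images of non-empty open sets have non-empty interior. Fix $x\in X$ and charts around $x$ and $\phi(x)$. The \emph{integrability exponent} of Glazer, Hendel and Sodin \cite{GHS} is
\[
\es(\phi;x):=\sup\left\{\epsilon\geq0:\ \phi_{*}(\vol|_{U})\text{ has density in }L^{1+\epsilon}\text{ for some }U\right\},
\]
where $\vol$ is Haar measure and $U$ ranges over compact neighborhoods of $x$. The \emph{$F$-log-canonical threshold} of an ideal $J=\langle f_{1},\dots,f_{r}\rangle$ of analytic functions is
\[
\lct_{F}(J;x):=\sup\left\{s>0:\ \big(\max\nolimits_{i}|f_{i}|_{F}\big)^{-s}\text{ is integrable near }x\right\}.
\]
The \emph{Jacobian ideal} $\J_{\phi}$ is generated by the $m\times m$ minors of $d\phi$, and we abbreviate
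\[
\lambda:=\lct_{F}(\J_{\phi};x).
\]

The exponent $\es$ measures the singularities of $\phi$. It complements the theorem of Aizenbud and Avni \cite{AA16} relating bounded pushforward densities to rational singularities, and it has been applied to Harish-Chandra characters in \cite{GGH}. The threshold $\lambda$ is more accessible, as it can be read off from a single resolution of singularities. The general comparison between the two, proved in \cite[Theorems 1.1 and 1.5]{GHS}, is
\begin{equation}\label{eq:GHS}
\frac{1}{\es(\phi;x)}\leq\frac{1}{\lambda}\quad\text{for every }F,\qquad\qquad\frac{1}{\es(\phi;x)}\geq\frac{1}{\lambda}-1\quad\text{for }F=\C.
\end{equation}
The first inequality is an equality when $k=0$. By adding dummy variables one sees that it cannot be improved in any dimensions. An analogue in positive characteristic was obtained by Glazer and Hendel in the appendix to \cite{AGKS}.

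The second inequality says that $\es(\phi;x)\leq\lambda/(1-\lambda)$ when $\lambda<1$. Its proof rests on Lelong's monotonicity theorem, which has no real or $p$-adic counterpart. For $F\neq\C$ the inequality is obtained in \cite{GHS} when $m=1$ or $m=n$, and the general case is raised as a question at the end of \cite[\S1.2.3]{GHS}.

We answer this question positively, and we replace the constant $1$ by the best possible one over $\C$ and over $\R$. Theorem \ref{thm:C} (proved in \S\ref{sec:C}) treats the complex case. Theorem \ref{thm:F} (proved in \S\ref{sec:F}) treats arbitrary $F$. Theorem \ref{thm:sharp} (proved in \S\ref{sec:sharp}) establishes sharpness.

\subsection{Main results}

\subsubsection{The optimal upper bound over $\C$}

\begin{thm}\label{thm:C}
Let $\phi:X\to Y$ be a locally dominant map of complex manifolds, of relative dimension $k$. Then for every $x\in X$,
\begin{equation}\label{eq:C}
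\frac{1}{\es(\phi;x)}\geq\frac{1}{\lambda}-\frac{k}{k+1}.
\end{equation}
Equivalently, $\es(\phi;x)\leq\lambda/\big(1-\frac{k}{k+1}\lambda\big)$ whenever the denominator is positive.
\end{thm}

The constant does not depend on $\dim Y$. For $k=0$ the bound recovers the equality $\es(\phi;x)=\lambda$. Unlike \eqref{eq:GHS}, it also carries information when $1\leq\lambda<1+1/k$. It has the following geometric consequences.

\begin{cor}\label{cor:geom}~
\begin{enumerate}
\item Every non-zero holomorphic germ $f:(\C^{n},0)\to(\C,0)$ satisfies
\[
\frac{1}{\lct_{\C}(f;0)}\geq\frac{1}{\lct_{\C}(\J_{f};0)}+\frac{1}{n}.
\]
\item Let $\varphi:X\to Y$ be a flat morphism of smooth varieties over a number field $K\subset\C$, whose fibers are semi-log-canonical of dimension $k\geq1$. Then $\lct_{\C}(\J_{\varphi};x)\geq1+1/k$ for all $x\in X(\C)$.
\end{enumerate}
\end{cor}

\begin{proof}
By \cite[Theorem 1.2]{GHS}, a non-zero analytic germ $f:(F^{n},0)\to(F,0)$ satisfies
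\begin{equation}\label{eq:onedim}
1+\frac{1}{\es(f;0)}=\max\left\{1,\frac{1}{\lct_{F}(f;0)}\right\}.
\end{equation}
Since $\lct_{\C}(f;0)\leq1$, this gives (1). In the situation of (2) we have $\es(\varphi_{\C};x)=\infty$ by \cite[Theorem 1.12]{GHS}, and \eqref{eq:C} applies.
\end{proof}

\begin{rem}
Both parts are equalities for the function $x_{1}\cdots x_{n}$. The classical fact that $f$ is integral over $\mathfrak{m}\J_{f}$, where $\mathfrak{m}$ is the maximal ideal, gives $1/\lct(f)\geq1/\lct(\mathfrak{m}\J_{f})$; see \cite{Mus26} for the latter invariant. Part (1) is stronger, since $1/\lct(\mathfrak{m}\J_{f})\leq1/\lct(\J_{f})+1/n$ by H\"older's inequality. An estimate in the opposite direction follows from the formula $\lct(f)=\min\{1,\lct(f,\J_{f}^{2})\}$ of \cite{CM,CKM}.
\end{rem}

\subsubsection{An upper bound over every local field}

Define
\[
\kappa_{k}:=\begin{cases}
1/(k+1) & \text{if }k\leq2,\\
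7/32 & \text{if }k=3,\\
2/k^{2} & \text{if }k\geq4.
\end{cases}
\]

\begin{thm}\label{thm:F}
Let $F$ be any local field of characteristic $0$, and let $\phi:X\to Y$ be a locally dominant $F$-analytic map of relative dimension $k$. Then for every $x\in X$,
\[
\frac{1}{\es(\phi;x)}\geq\frac{1}{\lambda}-1+\kappa_{k}.
\]
In particular, $\es(\phi;x)<\lambda/(1-\lambda)$ whenever $\lambda<1$.
\end{thm}

The bound $\lambda/(1-\lambda)$ was expected in \cite{GHS} to hold over $\Q_{p}$ for infinitely many $p$ when the map is polynomial and defined over $\Q$. Theorem \ref{thm:F} requires neither restriction.

\subsubsection{Sharpness}

Let $\kappa_{F}(n,m)$ be the largest number $\kappa$ such that $1/\es(\phi;0)\geq1/\lambda-1+\kappa$ for all locally dominant analytic germs $\phi:(F^{n},0)\to(F^{m},0)$.

\begin{thm}\label{thm:sharp}
Let $n\geq m\geq1$ and $k=n-m$.
\begin{enumerate}
\item $\kappa_{\C}(n,m)=1/(k+1)$ and $\kappa_{\R}(n,m)=\kappa_{k}$.
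\item If $F$ is non-Archimedean, then $\kappa_{F}(n,m)=\kappa_{k}$ for $k\leq4$, and
\[
\frac{2}{k^{2}}\leq\kappa_{F}(n,m)\leq\frac{\lceil\sqrt{k}\,\rceil}{k^{2}}\qquad\text{for }k\geq5.
\]
\end{enumerate}
Thus, for each $F\neq\C$, the bound \eqref{eq:C} holds for all maps of relative dimension $k$ if and only if $k\leq2$.
\end{thm}

\subsection{Ideas of the proofs}

Resolution of singularities provides shrinking curved boxes on which $\J_{\phi}$ is very small. The image of such a box is small too, and this already gives the bound $\lambda/(1-\lambda)$ over every field. To do better, we enlarge the box in its thin directions while keeping the volume of its image under control. This is possible because the form $d\phi_{1}\wedge\dots\wedge d\phi_{m}$ is closed.

Over $\C$ all $k$ thin directions can be enlarged, by a degeneration in a jet space (Lemma \ref{lem:rescale}). Boxes are a parametrized version of the cylinders of arcs in \cite{ELM04}, and the degeneration is inspired by the jet-theoretic proofs of semicontinuity and inversion of adjunction in \cite{Mus02,EMY03}. A different enlargement of cylinders appears in \cite{CM}.

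Over other fields the degeneration may lose its rational points. We use instead a dichotomy: a thin box is either flat, or it follows a hypersurface of degree at least $2$ (Lemma \ref{lem:slope}). This is akin to Varchenko's adapted coordinates in the plane \cite{Var76}; see also \cite{Col18}. The extremal real examples are built from definite quadratic forms, as is Varchenko's counterexample to the semicontinuity of real thresholds \cite{Var76} (see also \cite{Jau}).

\subsection{A remaining question}

We do not determine the optimal constant when $F$ is non-Archimedean and $k\geq5$. In that range there are no anisotropic quadratic forms in $k$ variables, and Proposition \ref{prop:example} suggests that the answer depends on the arithmetic of $F$.

\begin{question}
Let $F$ be non-Archimedean. Is $k^{2}\kappa_{F}(n,m)$ comparable, as $k\to\infty$, to the least degree of an anisotropic form in $k$ variables over $F$?
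\end{question}

\subsection{Conventions}
\begin{enumerate}
\item The absolute value $|a|_{F}$ is the factor by which multiplication by $a$ scales Haar measure. We put $1/\infty=0$.
\item We use $\lesssim$ for an inequality up to a constant factor, and $\sim$ when it holds in both directions.
\item Exponents of the parameter $t$ below, and the scaling factors applied to them, are rational.
\item The \emph{degree} of a monomial differential form in a group of variables counts both the variables and their differentials. For instance, $z^{2}dz$ has degree $3$ in $z$.
\end{enumerate}

\section{Preliminaries: boxes}\label{sec:boxes}

We may assume that $\phi$ is a germ $(F^{n},0)\to(F^{m},0)$. Put $\es=\es(\phi;0)$ and
\[
\omega:=d\phi_{1}\wedge\dots\wedge d\phi_{m}.
\]
This is a non-zero closed form whose coefficients generate $\J_{\phi}$. Theorems \ref{thm:C} and \ref{thm:F} are trivial when $\lambda=\infty$, so in \S\S\ref{sec:boxes}--\ref{sec:F} we assume $\lambda<\infty$.

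\subsection{Boxes and their normal form}

Let $R_{r}=\bigcup_{q\geq1}F\{t^{1/q},z_{1},\dots,z_{r}\}$, where braces denote convergent power series. We write $\ord$ for the $t$-adic order. For a tuple, an ideal or a differential form, it is the least order of an entry, an element or a coefficient. The variable $t$ is a parameter: compositions, pullbacks and exterior derivatives are taken at fixed $t$, and $\partial_{i}=\partial/\partial z_{i}$. Pullback along a tuple vanishing at $(t,z)=(0,0)$ does not decrease orders.

A \emph{reparametrization} is a substitution $z\mapsto Z(t,z)$, where $Z\in R_{r}^{r}$ and $\det\partial_{z}Z(0,0)\neq0$. We allow $Z(0,0)$ to be non-zero, provided it is sufficiently small. By the identity theorem, reparametrizations preserve orders.

\begin{defn}
A \emph{box} is a tuple $B\in R_{n}^{n}$ with $\ord B>0$ and $\det\partial_{z}B\neq0$. We set $A(B):=\ord\det\partial_{z}B$.
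\end{defn}

The next lemma is an elementary local analogue of the Lipschitz cell decompositions of subanalytic geometry \cite{Kur92}.

\begin{lem}\label{lem:normal}
Let $\Phi\in R_{r}^{s}$ have positive order, and suppose that some $s\times s$ minor of $\partial_{z}\Phi$ is non-zero. After a reparametrization and a permutation of the components of $\Phi$, there are $0<e_{1}\leq\dots\leq e_{s}$ such that
\begin{equation}\label{eq:normal}
\Phi_{i}=\psi_{i}(t,z_{1},\dots,z_{i-1})+t^{e_{i}}z_{i},\qquad\ord\partial_{l}\Phi\geq e_{i}\ \text{ for all }l\geq i,
\end{equation}
for each $1\leq i\leq s$.
\end{lem}

\begin{proof}
Suppose that \eqref{eq:normal} holds for $i<j$, where $j\leq s$. Put $e_{j}=\min_{l\geq j}\ord\partial_{l}\Phi$. This number is positive, it is finite by the rank assumption, and it is at least $e_{j-1}$ if $j>1$. The components $\Phi_{i}$ with $i<j$ do not involve $z_{j},\dots,z_{r}$. So, after permuting the remaining components and variables, $\ord\partial_{j}\Phi_{j}=e_{j}$. After a small translation of $z$, which preserves \eqref{eq:normal}, the series $t^{-e_{j}}\partial_{j}\Phi_{j}$ is a unit.

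Put $\psi_{j}=\Phi_{j}(t,z_{1},\dots,z_{j-1},0,\dots,0)$. As $F$ has characteristic $0$, the difference $\Phi_{j}-\psi_{j}$ is divisible by $t^{e_{j}}$, and we take the quotient as the new coordinate $z_{j}$. This change fixes $z_{1},\dots,z_{j-1}$, so it preserves the module spanned by $\partial_{i},\dots,\partial_{r}$ for every $i\leq j$. Hence \eqref{eq:normal} now holds for $i\leq j$.
\end{proof}

\subsection{Boxes and the two invariants}

\begin{prop}\label{prop:test}
Every box $B$ satisfies
\[
1+\frac{1}{\es}\geq\frac{\ord B^{*}\omega}{A(B)}.
\]
\end{prop}

\begin{proof}
By Lemma \ref{lem:normal} we may assume that $\det\partial_{z}B$ is $t^{A(B)}$ times a unit, and that $B(t,\cdot)$ is injective on a fixed neighborhood of $0$ for small $t\neq0$. These properties survive further reparametrization, and they imply $B^{*}\omega\neq0$. Now apply Lemma \ref{lem:normal} to $\phi\circ B$. The resulting $m$ exponents add up to $L:=\ord B^{*}\omega$. Replacing $t$ by a power, we may assume that all exponents of $t$ are integers.

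Fix a small polydisc $D\subset F^{n}$, and put $E_{t}=B(t,D)$ for small $t\in F^{\times}$. Then $\vol E_{t}\sim|t|_{F}^{A(B)}$ by change of variables, and $\vol\phi(E_{t})\sim|t|_{F}^{L}$ by \eqref{eq:normal} and Fubini's theorem. The sets $E_{t}$ shrink to $0$ as $t\to0$. If $\phi_{*}(\vol|_{U})$ has density in $L^{1+\epsilon}$, then H\"older's inequality gives
\[
\vol E_{t}\leq\phi_{*}(\vol|_{U})\big(\phi(E_{t})\big)\lesssim\big(\vol\phi(E_{t})\big)^{\epsilon/(1+\epsilon)}
\]
for small $t$. Hence $A(B)\geq L\epsilon/(1+\epsilon)$.
\end{proof}

\begin{lem}\label{lem:exists}
There are boxes $\Gamma$ for which $\ord(\Gamma^{*}\J_{\phi})/A(\Gamma)$ is arbitrarily close to $1/\lambda$.
\end{lem}

\begin{proof}
We use Hironaka's theorem \cite{Hir64}, in the form of \cite[Theorem 2.1 and Lemma 2.3]{GHS}. A suitable chart of a log-principalization of $\J_{\phi}$ is an analytic germ $\pi:(F^{n},0)\to(F^{n},0)$ such that $\pi^{*}\J_{\phi}=\langle\prod u_{i}^{a_{i}}\rangle$, the Jacobian of $\pi$ is a unit times $\prod u_{i}^{b_{i}}$, and $\lambda=(b_{1}+1)/a_{1}$. For $\Gamma=\pi(t^{w}z_{1},tz_{2},\dots,tz_{n})$ the ratio in question is
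\[
\frac{wa_{1}+\sum_{i>1}a_{i}}{w(b_{1}+1)+\sum_{i>1}(b_{i}+1)},
\]
and we let $w\to\infty$.
\end{proof}

\subsection{Decomposing a box}\label{subsec:decomp}

Fix a box $\Gamma$. After permuting the coordinates of $F^{n}$, we may assume that it has the form \eqref{eq:normal}, with exponents $0<e_{1}\leq\dots\leq e_{n}$. The following notation is used until the end of \S\ref{sec:F}:
\begin{gather*}
N=\ord\Gamma^{*}\J_{\phi}>0,\qquad A=A(\Gamma)=e_{1}+\dots+e_{n},\qquad b=e_{1}+\dots+e_{m},\\
M=N+b,\qquad L_{j}=N+\max\{b,e_{j}\}.
\end{gather*}
Thus $M=L_{1}=\dots=L_{m}\leq\dots\leq L_{n}$. By Lemma \ref{lem:exists}, Theorems \ref{thm:C} and \ref{thm:F} will follow once we prove
\begin{equation}\label{eq:goal}
1+\frac{1}{\es}\geq\frac{N}{A}+\kappa,
\end{equation}
with $\kappa=1/(k+1)$ and $\kappa=\kappa_{k}$, respectively.

For $0\leq j\leq n$ put $\Gamma_{[j]}=\Gamma(t,z_{1},\dots,z_{j},0,\dots,0)$, and define
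\[
P_{j}=\Gamma_{[j]}+(0,\dots,0,z_{j+1},\dots,z_{n}),\qquad\omega_{j}=\Gamma_{[j]}^{*}\omega,\qquad\eta_{j}=P_{j}^{*}\omega-\omega_{j}.
\]
So $P_{j}$ keeps the first $j$ sides of the box and lets the others have unit length. Note that $\eta_{n}=0$ and $\eta_{0}=P_{0}^{*}\omega$. For $j\geq1$, \eqref{eq:normal} gives
\[
\Gamma_{[j]}-\Gamma_{[j-1]}=t^{e_{j}}(0,\dots,0,z_{j},u_{j,j+1},\dots,u_{j,n}),\qquad u_{j,i}\in z_{j}R_{j}.
\]
Therefore $P_{j}=P_{j-1}\circ T_{j}$, where
\[
T_{j}=(z_{1},\dots,z_{j-1},\ t^{e_{j}}z_{j},\ z_{j+1}+t^{e_{j}}u_{j,j+1},\ \dots,\ z_{n}+t^{e_{j}}u_{j,n}).
\]
The Jacobian of $T_{j}$ is $t^{e_{j}}$. Since $T_{j}^{*}\omega_{j-1}=\omega_{j-1}$, we have
\begin{equation}\label{eq:step}
T_{j}^{*}\eta_{j-1}=\eta_{j}+(\omega_{j}-\omega_{j-1}).
\end{equation}

\begin{lem}\label{lem:closed}
For $1\leq j\leq n$ we have $\ord\omega_{j}\geq M$ and $\ord(\omega_{j}-\omega_{j-1})\geq L_{j}$.
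\end{lem}

\begin{proof}
By \eqref{eq:normal}, the coefficient of $dz_{I}$ in $\omega_{j}$ has order at least $N+\sum_{i\in I}e_{i}\geq M$. It remains to show that $\ord(\omega_{j}-\omega_{j-1})\geq N+e_{j}$. Write $\omega_{j}=\xi+dz_{j}\wedge\xi'$, where $\xi,\xi'$ do not contain $dz_{j}$. Then $\ord\xi'\geq N+e_{j}$. As $\omega_{j}$ is closed, $\partial_{j}\xi$ is the exterior derivative of $\xi'$ in $z_{1},\dots,z_{j-1}$, so $\ord\partial_{j}\xi\geq N+e_{j}$. Since $\omega_{j-1}=\xi|_{z_{j}=0}$, the claim follows by integrating in $z_{j}$.
\end{proof}

\begin{rem}
Applying Proposition \ref{prop:test} to $\Gamma$ itself gives $1+1/\es\geq M/A>N/A$. This already extends the second inequality of \eqref{eq:GHS} to every $F$.
\end{rem}

\section{The complex case: proof of Theorem \ref{thm:C}}\label{sec:C}

In this section $F=\C$. The following lemma is immediate if $\eta$ does not depend on $t$, since one may then replace $t$ by $t^{\theta}$. We need it for the forms $\eta_{j}$, which do depend on $t$.

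\begin{lem}\label{lem:rescale}
Let $\eta$ be an $m$-form with coefficients in $R_{n}$, and let $B$ be a box with $\ord B^{*}\eta\geq L>0$. For all $\theta\in(0,1]$ and $\delta>0$ there is a box $B'$ with
\[
\ord(B')^{*}\eta\geq\theta L,\qquad A(B')\leq\theta A(B)+\delta.
\]
\end{lem}

\begin{proof}
Assume $\theta<1$. Replacing $t$ by a power and translating $z$, we may assume that $L$ and all exponents of $t$ in $B$ and $\eta$ are integers, and that $\det\partial_{z}B$ is $t^{A(B)}$ times a unit. Write $\theta=p/q$, with integers $q>p\geq2$ and $n/q\leq\delta$. Put
\[
l=pL,\qquad V=\big(\tau\C[\tau]/(\tau^{l})\big)^{n},\qquad t_{c}=c\tau^{p}+\tau^{q}\quad(c\in\C).
\]

\emph{Step 1: a family of varieties of jets.} Consider the polynomial map
\[
G:\C\times V\to\C\times V,\qquad G(c,z)=\big(c,\ B(t_{c},z(\tau))\bmod\tau^{l}\big),
\]
and let $\mathcal{Z}$ be the Zariski closure of its image. It is irreducible. The differential of $G$ along $V$ is multiplication by the matrix $(\partial_{z}B)(t_{c},z(\tau))$. For $c\neq0$ its determinant has $\tau$-order $pA(B)$, so by the Smith normal form its kernel on $V$ has dimension at most $pA(B)$. Hence $\dim\mathcal{Z}\geq1+n(l-1)-pA(B)$.

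Let $\nu:\widetilde{\mathcal{Z}}\to\mathcal{Z}$ be the normalization. The function $c$ is non-constant on $\widetilde{\mathcal{Z}}$, and it has a zero because $G(0,0)\in\mathcal{Z}$. Let $E$ be an irreducible component of its zero set. Then
\begin{equation}\label{eq:dimE}
d:=\dim E=\dim\mathcal{Z}-1\geq n(l-1)-pA(B).
\end{equation}

\emph{Step 2: the form vanishes on the limit.} Write the points of $V$ as $x=(x_{i})$ with $x_{i}=\sum_{r=1}^{l-1}x_{ir}\tau^{r}$, and put $dx_{i}=\sum_{r}\tau^{r}dx_{ir}$. If $\eta=\sum_{I}\eta_{I}(t,z)dz_{I}$, then
\[
\Theta=\sum_{I}\eta_{I}(t_{c},x)\,dx_{I}\bmod\tau^{l}
\]
is a regular $m$-form on $\C\times V$ with values in $\C[\tau]/(\tau^{l})$. By the chain rule, $G^{*}(dc\wedge\Theta)$ is obtained from $dc\wedge B^{*}\eta$ by substituting $t=t_{c}$ and $z=z(\tau)$. It vanishes, because $\tau^{l}$ divides $t_{c}^{L}$. By generic smoothness of $G:\C\times V\to\mathcal{Z}$, the form $dc\wedge\nu^{*}\Theta$ vanishes on the smooth locus of $\widetilde{\mathcal{Z}}$.

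At a general point of $E$, both $\widetilde{\mathcal{Z}}$ and $E$ are smooth, the finite map $\nu|_{E}$ is an immersion, and there are analytic coordinates $(u,s_{1},\dots,s_{d})$ in which $c$ is a power of $u$. Thus $du\wedge\nu^{*}\Theta=0$, and so $\nu^{*}\Theta$ restricts to zero on $E=\{u=0\}$.

\emph{Step 3: back to a box.} On $E$ we have $t_{c}=\tau^{q}$, so we now set $\tau=t^{1/q}$. View the $V$-component of $\nu|_{E}$ as an $n$-tuple $\gamma(\tau,s)$ of polynomials in $\tau$ of degree less than $l$. With $n$ new variables $s'$, put
\[
\Phi=\gamma(\tau,s)+\tau^{l}s'\in R_{d+n}^{n}.
\]
Then $\ord\Phi>0$, and $\Phi^{*}\eta\equiv0\bmod\tau^{l}$ by Step 2. By Lemma \ref{lem:normal}, after a reparametrization $\Phi$ involves only $t$ and $n$ further variables. It thus defines a box $B'$ with $\ord(B')^{*}\eta\geq l/q=\theta L$.

The number $A(B')$ is the least order of an $n\times n$ minor of the Jacobian matrix of $\Phi$. Evaluating at $(s,s')=0$ can only raise this order. Hence $qA(B')$ is at most the colength of the submodule of $\C[[\tau]]^{n}$ spanned by the columns of the evaluated matrix. This submodule contains $\tau^{l}\C[[\tau]]^{n}$. It also contains $d$ vectors which are $\C$-linearly independent modulo $\tau^{l}$, as $\nu|_{E}$ is an immersion. By \eqref{eq:dimE},
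\[
qA(B')\leq nl-d\leq pA(B)+n.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:C}]
Put $\alpha_{j}=\sum_{i\geq j}e_{i}/L_{i}$, with $\alpha_{n+1}=0$. We show by descending induction on $j\in\{1,\dots,n\}$ that for every rational $\delta>0$ there is a box $B_{j}$ with
\[
\ord B_{j}^{*}\eta_{j-1}\geq L_{j},\qquad A(B_{j})\leq L_{j}\alpha_{j}+\delta.
\]
First we find a box $B'$ with $\ord(B')^{*}\eta_{j}\geq L_{j}$ and $A(B')\leq L_{j}\alpha_{j+1}+\delta$. For $j=n$ take $B'=t^{\delta/n}z$, recalling that $\eta_{n}=0$. For $j<n$ use the induction hypothesis and Lemma \ref{lem:rescale} with $\theta=L_{j}/L_{j+1}$, both with $\delta/2$ in place of $\delta$. By \eqref{eq:step} and Lemma \ref{lem:closed}, the box $B_{j}=T_{j}\circ B'$ has the required properties.

Apply Proposition \ref{prop:test} to $P_{0}\circ B_{1}$ and let $\delta\to0$. This gives $1+1/\es\geq1/\alpha_{1}$. The $k+1$ numbers $b,e_{m+1},\dots,e_{n}$ add up to $A$, so the concavity of $u\mapsto u/(N+u)$ yields
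\[
\alpha_{1}\leq\frac{b}{N+b}+\sum_{j>m}\frac{e_{j}}{N+e_{j}}\leq\frac{A}{N+A/(k+1)}.
\]
This proves \eqref{eq:goal} with $\kappa=1/(k+1)$.
\end{proof}

\section{Arbitrary local fields: proof of Theorem \ref{thm:F}}\label{sec:F}

We keep the notation of \S\ref{subsec:decomp}, and set
\[
W_{\star}:=\inf\{A(B):\ B\text{ a box},\ \ord B^{*}\omega\geq M\},\qquad\Delta_{\star}:=A-W_{\star}.
\]
By Proposition \ref{prop:test}, the inequality \eqref{eq:goal} holds as soon as $W_{\star}\leq MA/(N+\kappa A)$. We construct boxes in \S\S\ref{subsec:sheets}--\ref{subsec:three} and compare them in \S\ref{subsec:optimize}.

\subsection{Sheets}\label{subsec:sheets}

\begin{defn}
Let $m\leq j\leq n-2$ and $0<\alpha\leq\gamma$, and write $w=(z_{j+1},\dots,z_{n-1})$. A \emph{$j$-sheet of type $(\alpha,\gamma)$} is a tuple
\[
S=(z_{1},\dots,z_{j},\ t^{\alpha}w,\ t^{\alpha}\psi+t^{\gamma}z_{n}),\qquad\psi\in R_{n-1}.
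\]
Its \emph{level} is $\ord S^{*}\eta_{j}$. It is \emph{flat} if $\psi$ has degree at most $1$ in $w$.
\end{defn}

The composition $P_{j}\circ S$ is a box, and $(P_{j}\circ S)^{*}\omega=S^{*}\eta_{j}+\omega_{j}$. So a $j$-sheet of type $(\alpha,\gamma)$ and level at least $M$ gives
\begin{equation}\label{eq:sheetbox}
W_{\star}\leq e_{1}+\dots+e_{j}+(n-1-j)\alpha+\gamma.
\end{equation}

\begin{lem}\label{lem:moves}
Let $S$ be a $j$-sheet of type $(\alpha,\gamma)$ and level at least $L$.
\begin{enumerate}
\item (Scaling.) If $S$ is flat and $0<\theta\leq1$, there is a $j$-sheet of type $(\theta\alpha,\theta\gamma)$ and level at least $\theta L$.
\item If $j>m$, $\alpha=e_{j}$ and $L\leq L_{j}$, there is a $(j-1)$-sheet of type $(\alpha,\gamma)$ and level at least $L$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Write $\psi=\psi_{0}+\sum_{j<i<n}\psi_{i}z_{i}$, with coefficients in $R_{j}$. Then $S=\Lambda\circ D_{\alpha,\gamma}$, where
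\[
\Lambda=\Big(z_{1},\dots,z_{n-1},\ z_{n}+t^{\alpha}\psi_{0}+\sum_{j<i<n}\psi_{i}z_{i}\Big),\qquad D_{\alpha,\gamma}=(z_{1},\dots,z_{j},t^{\alpha}w,t^{\gamma}z_{n}).
\]
Hence
\begin{equation}\label{eq:flatlevel}
\ord S^{*}\eta_{j}=\min(o+p'\alpha+p''\gamma),
\end{equation}
where the minimum is over the monomials of $\Lambda^{*}\eta_{j}$, $o\geq0$ is the exponent of $t$, and $p',p''$ are the degrees in $w$ and $z_{n}$. The same formula shows that the sheet $\Lambda\circ D_{\theta\alpha,\theta\gamma}$ has level at least $\theta L$.

(2) The tuple $T_{j}\circ S$ becomes a $(j-1)$-sheet of type $(\alpha,\gamma)$ after the reparametrization $z_{i}\mapsto z_{i}-u_{j,i}$, $j<i<n$. Its level is at least $L$ by \eqref{eq:step} and Lemma \ref{lem:closed}.
\end{proof}

A sheet which is not flat can still be thickened. For $\alpha\leq e\leq\gamma$, let $S_{e}$ be obtained from $S$ by replacing $t^{\gamma}z_{n}$ with $t^{e}z_{n}$, and let $\ell(e)$ be its level. If $o_{p}$ is the order of the part of $S_{\alpha}^{*}\eta_{j}$ of degree $p$ in $z_{n}$, then $\ell(e)=\min_{p}(o_{p}+p(e-\alpha))$. Unless $\ell\equiv\infty$, the function $\ell$ is therefore concave, non-decreasing and piecewise affine with rational coefficients. Its right derivative at $e$ is the least $z_{n}$-degree occurring in the \emph{leading part} of $S_{e}^{*}\eta_{j}$, that is, in the coefficient of $t^{\ell(e)}$.

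Let $\psi^{\flat}$ be the part of $\psi$ of degree at most $1$ in $w$, and put
\[
\beta=\beta(S):=\min\{\gamma,\ \alpha+\ord(\psi-\psi^{\flat})\}.
\]

\begin{lem}\label{lem:slope}~
\begin{enumerate}
\item For $\alpha\leq e\leq\beta$ there is a flat $j$-sheet of type $(\alpha,e)$ and level $\ell(e)$.
\item If $\beta<\gamma$ and $\ell(\beta)<\infty$, then the slopes of $\ell$ on $[\beta,\gamma]$ are at most $\ell(\beta)/(2\alpha)$.
\end{enumerate}
\end{lem}

\begin{proof}
Write $t^{\alpha}(\psi-\psi^{\flat})=t^{\beta}\chi$, and let $S_{e}^{\flat}$ be obtained from $S_{e}$ by replacing $\psi$ with $\psi^{\flat}$. For $e\leq\beta$, the reparametrization $z_{n}\mapsto z_{n}+t^{\beta-e}\chi$ takes $S_{e}^{\flat}$ to $S_{e}$. This proves (1).

In the situation of (2), the series $\chi_{0}=\chi|_{t=0}$ is non-zero, and all its terms have degree at least $2$ in $w$. Let $K$ be the fraction field of $F\{z_{1},\dots,z_{j}\}$, let $v=(w,z_{n})$, and let $\xi\neq0$ be the leading part of $(S_{\beta}^{\flat})^{*}\eta_{j}$. By \eqref{eq:flatlevel}, $\xi$ has coefficients in $K[v]$, and its degree in $v$ is at most $\ell(\beta)/\alpha$. Let $p$ be the right derivative of $\ell$ at $\beta$. By concavity it suffices to prove
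\[
\deg_{v}\xi\geq2p,
\]
and we may assume $p\geq1$.

The substitution $z_{n}\mapsto z_{n}+\chi_{0}$ takes $\xi$ to the leading part of $S_{\beta}^{*}\eta_{j}$, whose terms have degree at least $p$ in $z_{n}$. Hence, with $H=z_{n}-\chi_{0}$,
\begin{equation}\label{eq:xi}
\xi=H^{p-1}(H\xi_{1}+dH\wedge\xi_{2})
\end{equation}
for some forms $\xi_{1},\xi_{2}$ with coefficients in $K[[v]]$.

Suppose that $p\geq2$. The prime ideal $K[v]\cap HK[[v]]$ is then non-zero, and it meets $K[w]$ only in $0$. So it has height one, and is generated by an irreducible polynomial $g$ involving $z_{n}$. We have $\deg g\geq2$, because $\chi_{0}$ is not affine in $w$. We also have $H^{2}\nmid g$, because $g\nmid\partial_{n}g$. Thus $\xi=g^{p-1}\xi'$, where $\xi'$ has coefficients in $K[v]$. If $p=1$, put $\xi'=\xi$. In both cases $\deg_{v}\xi\geq2(p-1)+\deg_{v}\xi'$. Moreover, dividing \eqref{eq:xi} by $H^{p-1}$ shows that $\xi'$ vanishes under the substitution $z_{n}=\chi_{0}$, $dz_{n}=d\chi_{0}$.

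It remains to exclude $\deg_{v}\xi'\leq1$. In that case
\[
\xi'=\zeta_{0}+\sum_{i>j}(z_{i}\zeta_{i}+dz_{i}\wedge\zeta_{i}'),
\]
where $\zeta_{i},\zeta_{i}'$ are forms in $dz_{1},\dots,dz_{j}$ with coefficients in $K$. After the substitution, the terms containing $dz_{i}$ give $\zeta_{i}'+(\partial_{i}\chi_{0})\zeta_{n}'=0$ for $j<i<n$. One of these $\partial_{i}\chi_{0}$ lies outside $K$, so $\zeta_{n}'=0$, and then all $\zeta_{i}'$ vanish. Since $1,z_{j+1},\dots,z_{n-1},\chi_{0}$ are linearly independent over $K$, all $\zeta_{i}$ vanish too. This contradicts $\xi'\neq0$.
\end{proof}

\begin{cor}\label{cor:flatten}
Let $S$ be a $j$-sheet of type $(\alpha,\gamma)$ and level at least $L$, where $L\geq M$. There are $L'\in[M,L]$ and $\gamma'\in[\alpha,\gamma]$ with
\[
\frac{L}{L'}\leq1+\frac{\gamma-\gamma'}{2\alpha},
\]
and a $j$-sheet of type $(\alpha,\gamma')$ and level at least $L'$, which is flat if $L'>M$.
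\end{cor}

\begin{proof}
If $\ell(\beta)\geq L$, take $(\gamma',L')=(\beta,L)$. If $M\leq\ell(\beta)<L$, take $(\gamma',L')=(\beta,\ell(\beta))$. In these cases the sheet is given by Lemma \ref{lem:slope}(1). If $\ell(\beta)<M$, take $L'=M$, choose $\gamma'\in(\beta,\gamma]$ with $\ell(\gamma')=M$, and use $S_{\gamma'}$. In the last two cases, Lemma \ref{lem:slope}(2) gives $L\leq\ell(\gamma)\leq L'+(\gamma-\gamma')L'/(2\alpha)$.
\end{proof}

\subsection{Three enlargements of the box}\label{subsec:three}

Assume $k\geq1$, and put $a=e_{n-1}$ and $c=e_{n}$. For $u\geq0$ define
\[
\hat{u}=\frac{Mu}{N+u},\qquad h(u)=u-\hat{u}=\frac{u(u-b)}{N+u}.
\]
The function $u\mapsto\hat{u}$ is increasing and concave. The function $h$ is convex, non-positive on $[0,b]$, and increasing on $[b,\infty)$.

\begin{prop}\label{prop:three}~
\begin{enumerate}
\item If $c>b$, then $\Delta_{\star}\geq h(c)$.
\item If $k\geq2$ and $a>b$, then
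\[
\Delta_{\star}\geq\min\left\{h(a)+h(c),\ \frac{2a(c-b)}{N+a}\right\}.
\]
\item If $k\geq3$, $a>b$ and $\sigma:=(\hat{c}-\hat{a})/(2\hat{a})\leq1$, then
\[
W_{\star}\leq b+k\hat{a}\left(1+\frac{\sigma}{k-1}\right)^{k-1}.
\]
\end{enumerate}
\end{prop}

\begin{proof}
(1) Let $\ell_{+}(e)$ be the order of the pullback of $\eta_{n-1}$ under $z_{n}\mapsto t^{e}z_{n}$. This is a concave function of $e\geq0$ (possibly identically $\infty$), and $\ell_{+}(0)\geq0$. By \eqref{eq:step} and Lemma \ref{lem:closed}, $\ell_{+}(c)\geq N+c$. Hence
\begin{equation}\label{eq:lplus}
\ell_{+}(e)\geq(N+c)e/c\qquad(0\leq e\leq c).
\end{equation}
In particular $\ell_{+}(\hat{c})\geq M$, and the box $P_{n-1}(t,z_{1},\dots,z_{n-1},t^{\hat{c}}z_{n})$ proves (1).

(2) The tuple $S=T_{n-1}\circ T_{n}$ is an $(n-2)$-sheet of type $(a,c)$. Let $\ell$ and $\beta$ be attached to it as above. Every term of $\eta_{n-1}$ has positive degree in $z_{n}$, whereas $\omega_{n-1}-\omega_{n-2}$ has degree zero. So \eqref{eq:step} gives
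\begin{equation}\label{eq:lmin}
\ell(e)=\min\{\ell_{+}(e),\ \ord(\omega_{n-1}-\omega_{n-2})\},
\end{equation}
and the second entry is at least $N+a$. Put $c_{1}=c(N+a)/(N+c)=a\hat{c}/\hat{a}\in[a,c]$. By \eqref{eq:lplus}, $\ell(c_{1})\geq N+a$.

If $\ell(\beta)\geq N+a$, there is a flat sheet of type $(a,\min\{\beta,c_{1}\})$ and level at least $N+a$. Scaling it by $M/(N+a)$ and using \eqref{eq:sheetbox}, we get $\Delta_{\star}\geq h(a)+h(c)$.

Suppose that $\ell(\beta)<N+a$. Then $\beta<c$, and $\ell=\ell_{+}$ near $\beta$ by \eqref{eq:lmin}. By Lemma \ref{lem:slope}(2) and concavity, the slopes of $\ell_{+}$ on $[\beta,c]$ are at most $(N+a)/(2a)$. Choose $c_{2}\in(\beta,c]$ with $\ell_{+}(c_{2})=N+a$. Since $\ell_{+}(c)\geq N+c$,
\[
c-c_{2}\geq\frac{2a(c-a)}{N+a}.
\]
Apply Corollary \ref{cor:flatten} to $S_{c_{2}}$ with $L=N+a$, and then scale by $M/L'$ if $L'>M$. The resulting sheet has level at least $M$. These two operations decrease the sum of the entries of the type by at least
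\[
2a\Big(\frac{L}{L'}-1\Big)+2a\Big(1-\frac{M}{L'}\Big)=\frac{2a(a-b)}{L'}\geq\frac{2a(a-b)}{N+a}.
\]
Adding the last two estimates gives $\Delta_{\star}\geq2a(c-b)/(N+a)$.

(3) We iterate these operations. Each round starts with a $j$-sheet of type $(\alpha,\gamma)$ and a number $L\geq M$, such that the level is at least $L$, $L/\alpha\leq(N+a)/a$, and $\alpha\geq e_{j}$ if $j>m$. The first round starts with $j=n-2$, the sheet $S_{c_{1}}$, and $L=N+a$.

In a round, we first apply Corollary \ref{cor:flatten} and replace $(\gamma,L)$ by $(\gamma',L')$. If now $L>M$, the sheet is flat. We then scale it, together with $L$, by the factor $M/L$ if $j=m$, and by the factor $\max\{M/L,e_{j}/\alpha\}$ if $j>m$. We stop as soon as $L=M$. If we have not stopped, then $j>m$, $\alpha=e_{j}$, and
\[
L\leq(N+a)e_{j}/a\leq N+e_{j}\leq L_{j}.
\]
So Lemma \ref{lem:moves}(2) provides a $(j-1)$-sheet for the next round. There are at most $r:=k-1$ rounds.

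Let $y_{i}\geq0$ be the value of $(\gamma-\gamma')/(2\alpha)$ in round $i$, and put $y=\sum_{i}y_{i}$. The ratio $(\gamma-\alpha)/(2\alpha)$ starts at $\sigma$ and drops by $y_{i}$ in round $i$, so $y\leq\sigma$. The ratio $\alpha/L$ starts at $\hat{a}/M$ and is multiplied by at most $1+y_{i}$ in round $i$. By the inequality of arithmetic and geometric means, the final type satisfies
\[
\alpha\leq\hat{a}(1+y/r)^{r},\qquad\gamma=\alpha\big(1+2(\sigma-y)\big).
\]
At the end we still have $e_{i}\leq\alpha$ for $m<i\leq j$. Hence \eqref{eq:sheetbox} gives
\[
W_{\star}\leq b+(k-1)\alpha+\gamma\leq b+k\hat{a}\Big(1+\frac{y}{r}\Big)^{r}\Big(1+\frac{2(\sigma-y)}{k}\Big).
\]
Finally, $1+y/r\leq3/2\leq k/2$, so Bernoulli's inequality yields
\[
1+\frac{2(\sigma-y)}{k}\leq1+\frac{\sigma-y}{1+y/r}\leq\Big(\frac{1+\sigma/r}{1+y/r}\Big)^{r}.\qedhere
\]
\end{proof}

\subsection{Choosing an enlargement}\label{subsec:optimize}

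\begin{proof}[Proof of Theorem \ref{thm:F}]
We prove \eqref{eq:goal} with $\kappa=\kappa_{k}$. Note that $\kappa\leq1/(k+1)$. If $b\geq\kappa A$, which includes the case $k=0$, we apply Proposition \ref{prop:test} to $\Gamma$. If $N+\kappa A\leq A$, there is nothing to prove. So assume $b<\kappa A$ and $N+\kappa A>A$, and put
\[
W=\frac{MA}{N+\kappa A}<\min\{A,M\},\qquad\Delta=A-W,\qquad\rho=\frac{W-b}{k}.
\]
We must show $W_{\star}\leq W$, or equivalently $\Delta_{\star}\geq\Delta$. The definition of $W$ can be rewritten as
\begin{equation}\label{eq:identity}
(M-\kappa W)\Delta=W(\kappa W-b).
\end{equation}
It follows that $b<\kappa W$ and $\Delta\leq(\kappa W-b)/(1-\kappa)\leq\kappa(W-b)/(1-\kappa)$. Since $\kappa/(1-\kappa)\leq1/k$, we obtain
\begin{equation}\label{eq:order}
b<\kappa W<\rho<M,\qquad0<\Delta\leq\rho.
\end{equation}
Also, as $e_{m+1}+\dots+e_{n}=A-b$,
\begin{equation}\label{eq:sum}
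(k-1)a+c\geq k\rho+\Delta.
\end{equation}
In particular $c>\rho>b$.

If $k=1$, then $c=A-b>A/2$ and $\Delta=(c-b)\frac{A/2}{N+A/2}\leq h(c)$, so Proposition \ref{prop:three}(1) suffices. From now on $k\geq2$. The constant $\kappa_{k}$ is chosen so that
\[
\Sigma:=2\rho(\rho-b)-W(\kappa W-b)=b^{2}+(k-2)b\rho+2\rho^{2}-\kappa(b+k\rho)^{2}
\]
is non-negative. Indeed, $\Sigma$ equals $\frac{2}{3}(\rho-b)^{2}$ for $k=2$, it equals $\frac{1}{32}(\rho-5b)^{2}$ for $k=3$, and it equals $(1-\frac{2}{k^{2}})b^{2}+(k-2-\frac{4}{k})b\rho$ for $k\geq4$. By \eqref{eq:identity},
\begin{equation}\label{eq:MDelta}
M\Delta=2\rho(\rho-b)+\kappa W\Delta-\Sigma.
\end{equation}
Put $s=\rho+\Delta/2$. Then
\begin{equation}\label{eq:shat}
(N+s)(\rho-\hat{s})=\rho(\rho-b)-\tfrac{1}{2}(M-\rho)\Delta\geq\tfrac{1}{2}(\rho-\kappa W)\Delta>0.
\end{equation}
Thus $\hat{s}<\rho$ and $2h(s)>\Delta$.

\medskip
\emph{Case 1: $a+c\geq2s$.} By convexity and monotonicity, $h(a)+h(c)\geq2h(s)>\Delta$. If $a\leq b$, this gives $h(c)\geq\Delta$. If $c\geq\frac{3}{2}\rho+\Delta$, then
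\[
(c-\Delta)(c-b)\geq\tfrac{3}{2}\rho\big(\tfrac{3}{2}\rho-b+\Delta\big)\geq2\rho(\rho-b)+\rho\Delta\geq M\Delta,
\]
which is again equivalent to $h(c)\geq\Delta$. In both situations Proposition \ref{prop:three}(1) suffices. So assume $a>b$ and $c<\frac{3}{2}\rho+\Delta$. By Proposition \ref{prop:three}(2), it is enough to show $G(a,c)\geq0$, where
\[
G(u,v):=2u(v-b)-\Delta(N+u).
\]
For $u>0$ this function is increasing in $v$. By \eqref{eq:MDelta} and \eqref{eq:order},
\[
G_{0}:=G(\rho,\rho+\Delta)=\Sigma+\Delta(\rho+b-\kappa W)\geq0.
\]

If $a\geq s$, then $G(a,c)\geq G(a,a)=(N+a)(2h(a)-\Delta)\geq0$. If $\rho\leq a\leq s$, then $G(a,c)\geq G(a,2s-a)\geq0$, because the middle expression is concave in $a$ and is non-negative at $a=\rho$ and at $a=s$.

It remains to treat $a=\rho-u$ with $u>0$. By \eqref{eq:sum}, $c\geq\rho+\Delta+(k-1)u$, and therefore $(k-1)u<\rho/2$. If $k\geq3$, then $4u<\rho$, and
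\[
G(a,c)\geq G(\rho-u,\rho+\Delta+2u)=G_{0}+u(2\rho+2b-\Delta-4u)\geq0
\]
by \eqref{eq:order}. If $k=2$, then
\[
G(a,c)\geq G(\rho-u,\rho+\Delta+u)=G_{0}+u(2b-\Delta-2u).
\]
The right-hand side is concave in $u\in[0,\rho/2]$ and non-negative at $u=0$. At $u=\rho/2$ it equals
\[
\tfrac{1}{6}\big(\rho^{2}-2\rho b+4b^{2}+\Delta(4b-\rho)\big).
\]
This expression is affine in $\Delta$ and non-negative at $\Delta=0$ and at $\Delta=\rho$, so it is non-negative by \eqref{eq:order}. This completes Case 1.

\medskip
\emph{Case 2: $a+c<2s$.} By \eqref{eq:sum}, $(k-2)a>(k-2)\rho$. Hence $k\geq3$ and $a>\rho>b$. Let $\sigma$ be as in Proposition \ref{prop:three}(3). By concavity,
\begin{equation}\label{eq:mean}
\hat{a}(1+\sigma)=\tfrac{1}{2}(\hat{a}+\hat{c})\leq\hat{s}.
\end{equation}
So $1+\sigma\leq\hat{s}/\hat{\rho}\leq\rho/\hat{\rho}$. Using also $Ns\leq Ms\leq\rho(N+s)$, we get
\begin{equation}\label{eq:sigma}
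\sigma\leq\frac{N\Delta}{2\rho(N+s)}\leq\frac{\Delta}{2s},\qquad\sigma\leq\frac{\rho-b}{M}\leq1.
\end{equation}
Put $r=k-1$ and $\mu=(r-1)/(2r)$. Since $\kappa\leq1/(2r)$ for all $k\geq3$,
\[
\kappa W\leq\frac{k\rho+(k-2)b}{2r}=\rho-\mu(\rho-b).
\]
Combining this with \eqref{eq:shat} and \eqref{eq:sigma},
\[
\frac{\rho}{\hat{s}}-1\geq\frac{\mu(\rho-b)\Delta}{2Ms}\geq\mu\sigma^{2}.
\]
For $i\geq1$ we have $\binom{r}{i}r^{-i}\leq\mu^{i-1}$, as the ratio of consecutive terms is at most $\mu$. Since $\sigma\leq1$ and $\mu\leq1/2$, it follows that
\[
\Big(1+\frac{\sigma}{r}\Big)^{r}\leq1+\sigma+\frac{\mu\sigma^{2}}{1-\mu\sigma}\leq(1+\sigma)(1+\mu\sigma^{2}).
\]
Now Proposition \ref{prop:three}(3) and \eqref{eq:mean} give
\[
W_{\star}\leq b+k\hat{s}(1+\mu\sigma^{2})\leq b+k\rho=W.\qedhere
\]
\end{proof}

\section{Sharpness: proof of Theorem \ref{thm:sharp}}\label{sec:sharp}

Let $f$ be a non-zero germ $(F^{k+1},0)\to(F,0)$ and let $\phi=f\times\mathrm{id}_{F^{m-1}}$. Then $\J_{\phi}$ is generated by the partial derivatives of $f$, and $\phi$ pushes product measures to product measures. So $\phi$ and $f$ have the same $\lambda$ and the same $\es$, and it suffices to give examples with $m=1$.

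\begin{example}[{cf.\ \cite[Remark 1.6(2)]{GHS}}]\label{ex:monomial}
Let $f=(x_{1}\cdots x_{k+1})^{d}$. Then $\lct_{F}(f;0)=1/d$, so $1+1/\es(f;0)=d$ by \eqref{eq:onedim}. The gradient of $f$ is homogeneous of degree $d(k+1)-1$, so $1/\lambda\geq d-1/(k+1)$. Hence $\kappa_{F}(n,m)\leq1/(k+1)$ for every $F$. Over $\C$, equality holds in \eqref{eq:C} for every $d\geq1$.
\end{example}

Recall that a homogeneous polynomial over $F$ is \emph{anisotropic} if it has no non-trivial zero over $F$.

\begin{prop}\label{prop:example}
Let $F\neq\C$, and let $Q$ be an anisotropic form of degree $D$ in $k\geq1$ variables over $F$. Then for every integer $r\geq2$,
\begin{equation}\label{eq:example}
\kappa_{F}(n,m)\leq\frac{Dr(r-1)+kr+1}{(kr+1)^{2}}.
\end{equation}
In particular, $\kappa_{F}(n,m)\leq D/k^{2}$.
\end{prop}

\begin{proof}
After rescaling $Q$, there is $v_{0}\in F^{k}$ with $Q(v_{0})=1$. By Euler's identity, $Q$ is a submersion at $v_{0}$. Choose a non-square $\nu\in F^{\times}$ and a large even integer $p$, and put
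\[
d=Drp,\qquad w=kr+1,\qquad\sigma=\frac{r-1}{p-1}.
\]
For $(x,y)\in F\times F^{k}$ define
\[
g(x,y)=Q(y)-x^{Dr},\qquad f(x,y)=g(x,y)^{p}-\nu x^{d}.
\]
The polynomial $f$ is weighted homogeneous of degree $d$ for the weights $(1,r,\dots,r)$. Its only zero in $F^{k+1}$ is the origin, by the choice of $\nu$ and $Q$. Thus $|f|_{F}\sim\|\cdot\|^{d}$, where $\|(x,y)\|=\max_{i}\{|x|_{F},|y_{i}|_{F}^{1/r}\}$. The set $\{\|\cdot\|\leq\delta\}$ has volume $\sim\delta^{w}$, so $\lct_{F}(f;0)=w/d$. For large $p$, \eqref{eq:onedim} gives
\[
1+\frac{1}{\es(f;0)}=\frac{d}{w}.
\]

Let $U$ be a small compact neighborhood of $v_{0}$. As $\delta\to0$, the set
\[
E_{\delta}=\{(x,x^{r}v):\ |x|_{F}\leq\delta,\ v\in U,\ |Q(v)-1|_{F}\leq\delta^{\sigma}\}
\]
shrinks to the origin and has volume $\sim\delta^{w+\sigma}$. On this set $|g|_{F}\leq\delta^{Dr+\sigma}$, and the partial derivatives of $g$ are $\lesssim\delta^{(D-1)r}$ in absolute value. Since
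\[
(p-1)(Dr+\sigma)+(D-1)r=d-1,
\]
the partial derivatives of $f$ are $\lesssim\delta^{d-1}$ in absolute value on $E_{\delta}$. Therefore $\lambda\leq(w+\sigma)/(d-1)$, and
\[
\kappa_{F}(n,m)\leq\frac{d}{w}-\frac{d-1}{w+\sigma}=\frac{d\sigma+w}{w(w+\sigma)}.
\]
As $p\to\infty$ we have $\sigma\to0$ and $d\sigma\to Dr(r-1)$, which gives \eqref{eq:example}. The last assertion follows by letting $r\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sharp}]
The lower bounds on $\kappa_{F}(n,m)$ are Theorems \ref{thm:C} and \ref{thm:F}. Example \ref{ex:monomial} gives the upper bounds when $F=\C$ or $k\leq2$.

Over $\R$ there are anisotropic quadratic forms in any number of variables. A non-Archimedean $F$ has a central division algebra of dimension $D^{2}$ for every $D$. Restricting its reduced norm to a subspace gives an anisotropic form of degree $D$ in $k$ variables whenever $k\leq D^{2}$.

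For $k=3$ we may therefore take $D=2$ and $r=5$ in \eqref{eq:example}, over any $F\neq\C$, and we get $56/256=7/32$. For $k\geq4$ we use the bound $D/k^{2}$, with $D=2$ over $\R$ and $D=\lceil\sqrt{k}\,\rceil$ otherwise. All these bounds are smaller than $1/(k+1)$, which proves the final assertion of the theorem.
\end{proof}

\end{document}
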